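\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb C\mathbb P}
\newcommand{\OO}{\mathcal O}

\title[Projective contact threefolds]
{A Short Proof of the Classification of Projective Contact Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A \emph{contact threefold} is a pair $(X,L)$, where $X$ is a connected
complex manifold of dimension three and $L\subset\Omega^1_X$ is a line
subbundle whose local generators $\alpha$ satisfy
$\alpha\wedge d\alpha\neq0$ at every point. The map
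$\alpha^{\otimes2}\mapsto\alpha\wedge d\alpha$ then gives $K_X=2L$.
A curve in $X$ is a \emph{contact curve} if the forms $\alpha$ restrict
to zero on its smooth part. Throughout, $X$ is projective and $\rho(X)$
is its Picard number.

The first main result of Ye's paper \cite{Ye1} classifies these
threefolds. Theorem 1.6 there says that if $K_X$ is not nef, then $X$ is
$\CP^3$ or the projectivized tangent bundle of a surface. Theorem 1.8
describes $X$ when $K_X$ is nef. The proofs rest on Mori's
classification of extremal rays and on the abundance theorem. In its
final form \cite{Ye2} the classification has no nef case. The following
statement contains both theorems.

\begin{main}
Let $(X,L)$ be a projective contact threefold. Then $K_X$ is not nef,
and
\begin{enumerate}
\item if $\rho(X)=1$, then $X\cong\CP^3$;
\item if $\rho(X)\geq2$, then
$(X,L)\cong\bigl(\PP(T_M),\OO_{\PP(T_M)}(-1)\bigr)$, with its standard
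contact structure, for a smooth projective surface $M$.
\end{enumerate}
\end{main}

The simplest proof we know of in the literature combines three papers.
Demailly \cite{De} shows that $K_X$ is not pseudo-effective. Kebekus,
Peternell, Sommese and Wi\'sniewski \cite{KPSW} prove (2) by means of
the Kawamata--Shokurov contraction theorem, Wahl's characterization of
projective space and Fujita's characterization of projective bundles.
For (1), Buczy\'nski and Peternell \cite{BP} compute that
$h^0(L^*)\geq10$. They then quote the bound $h^0(\OO_X(1))\leq7$ for
threefolds of index two and Picard number one, which in the projective
case is part of the classification of Fano threefolds of index two
\cite{Is}. Contact Fano manifolds have recently been classified in all
dimensions \cite{OAI,HLW,Fu}. Those arguments are much longer, and for
threefolds \cite[Lemma 1.6]{HLW} refers back to \cite{KPSW} and
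\cite{BP}.

Our aim is to give a proof that uses no contraction theorem, no
classification of extremal rays or of Fano threefolds, no abundance,
and neither of the theorems of Wahl and Fujita. Two arguments replace
them. For (1), the Lie algebra $H^0(L^*)$ is so large that it contains
three independent commuting sections, and such sections force $L$ to be
divisible. For (2), a surface in $X$ contains at most one contact curve
through its general point, and this forces the universal family of
minimal rational curves to be $X$ itself. Besides textbook results such
as Riemann--Roch, Kodaira vanishing and Lie's theorem, we quote only the
Kobayashi--Ochiai criterion and three basic facts on rational curves.
They are stated where they are needed, and none concerns contact
structures.

We have not found these two arguments (Theorem \ref{rho1} and Lemma
\ref{iso}) in the literature. The steps that prepare for them are known,
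and we prove them in full. Proposition \ref{nef} is Demailly's
integration by parts, carried out with smooth metrics only. Lemma
\ref{ten} is the computation of \cite{BP}, whose Chern number identity
is already in \cite[Proposition 1.5]{Ye1}. The idea of producing many
symmetries from an index formula goes back to Hitchin's theorem on
self-dual Einstein manifolds; see \cite[Theorem 13.30]{Bs}. The Lie
algebra structure on $H^0(L^*)$ is classical (see \cite{Le,Be}), and
bounds like Lemma \ref{lie} are well known (see \cite{Mi}). Lemma
\ref{chain} is a standard argument \cite[II.4.19]{Ko}. Lemma
\ref{finite} is contained in \cite[\S2]{KPSW}; we prove it by a short
variational computation of a kind familiar from work on contact lines
such as \cite{Ke}.

There are three sections. The first contains the general properties of
contact threefolds, including the fact that $K_X$ is not nef. The second
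proves (1) and the third proves (2). The results of \cite{Ye1} on moduli
of contact curves and on Pl\"ucker formulas are a separate matter and
are not treated here.

\section{General Properties of Contact Threefolds}

We write $\theta:T_X\to L^*$ for the surjection dual to
$L\subset\Omega^1_X$, and regard it as a one-form with values in $L^*$.
We begin with the two models.

\begin{example}
For a smooth surface $M$, let $\pi:\PP(T_M)\to M$ be the bundle of
one-dimensional quotients of $T_M$. Its standard contact form is the
composite
\[
T_{\PP(T_M)}\longrightarrow\pi^*T_M\longrightarrow\OO_{\PP(T_M)}(1)
\]
of $d\pi$ with the tautological quotient.
\end{example}

\begin{example}
A symplectic form on $\C^4$ gives a contact structure on $\CP^3$ with
$L^*=\OO(2)$. The space $H^0(L^*)$ of quadratic forms is a
ten-dimensional Lie algebra under the Poisson bracket. If $u,v$ are
independent commuting linear forms, then $u^2,uv,v^2$ commute, and they
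map $\CP^3$ rationally onto a conic. In \S2 we find such a triple on
every contact threefold of Picard number one.
\end{example}

\subsection*{Surfaces and sections}

\begin{lemma}\label{surface}
Let $D\subset X$ be an irreducible surface. Then $\theta$ restricts to a
non-zero form on the smooth part of $D$. At most one irreducible contact
curve contained in $D$ passes through a general point of $D$.
\end{lemma}

\begin{proof}
If $\alpha$ restricted to zero on an open piece of $D$, so would
$d\alpha$. Then $d\alpha$ would vanish on the planes $\ker\alpha=T_D$,
contrary to $\alpha\wedge d\alpha\neq0$. Hence, near a general point
$y\in D$, the form $\alpha|_D$ defines a regular foliation by curves. An
irreducible contact curve in $D$ through $y$ contains the germ of the
leaf through $y$, and is determined by that germ.
\end{proof}

Let $Y\subset T^*_X$ be the total space of $L$ with the zero section
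removed. The tautological one-form on $Y$ is locally $z\alpha$, where
$z\in\C^*$ is the fiber coordinate. Since
\[
d(z\alpha)\wedge d(z\alpha)=2z\,dz\wedge\alpha\wedge d\alpha\neq0,
\]
its differential is a symplectic form on the fourfold $Y$, homogeneous
of degree one in $z$. Sections of $L^*$ are the functions on $Y$ that
are homogeneous of degree one. The Poisson bracket of two such functions
has degree $1+1-1=1$. Thus $H^0(L^*)$ is a Lie algebra.

\begin{lemma}\label{three}
If $H^0(L^*)$ has an abelian subalgebra of dimension three, then some
divisor in $|L^*|$ has at least two irreducible components.
\end{lemma}

\begin{proof}
Let $s_0,s_1,s_2$ be a basis of the subalgebra. At each point of $Y$ the
differentials $ds_i$ span an isotropic subspace of a four-dimensional
symplectic vector space. So the map $(s_0,s_1,s_2):Y\to\C^3$ has rank at
most two. Its image is stable under scaling, and therefore the map
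\[
\psi=[s_0,s_1,s_2]:X\setminus\{s_0=s_1=s_2=0\}\longrightarrow\CP^2
\]
is not dominant. It is not constant either, so the closure of its image
is an irreducible curve. The fibers of $\psi$ over two distinct points
of the image are disjoint and two-dimensional. Let $\sum c_ix_i=0$ be
the line through these two points. The section $\sum c_is_i$ is
non-zero, because the $s_i$ are linearly independent, and it vanishes on
both fibers.
\end{proof}

\subsection*{The canonical bundle}

Recall that a line bundle is \emph{nef} if it has non-negative degree on
every curve.

\begin{proposition}[Ye, Demailly]\label{nef}
$K_X$ is not nef.
\end{proposition}

\begin{proof}
Suppose that $L$ is nef. Fix an ample line bundle $H$ with a metric
whose curvature $\omega$ is a K\"ahler form. For every $m>0$ the bundle
$mL+H$ is ample, so $L$ has a smooth hermitian metric with curvature at
least $-\omega/m$. Let $e^{-\varphi}$ be the squared length of a local
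generator $\alpha$ in this metric, so that
$i\partial\bar\partial\varphi\geq-\omega/m$. Put
\[
\eta=ie^{\varphi}\alpha\wedge\bar\alpha,\qquad
\tau=d\alpha+\partial\varphi\wedge\alpha .
\]
Replacing $\alpha$ by $g\alpha$ replaces $e^\varphi$ by
$|g|^{-2}e^\varphi$ and $\tau$ by $g\tau$. Hence $\eta$ and
$e^\varphi\tau\wedge\bar\tau$ are global forms. Since $\alpha$ is
holomorphic, we have
$\bar\partial\eta=-ie^\varphi\alpha\wedge\bar\tau$ and
\[
i\partial\bar\partial\eta
=e^{\varphi}\tau\wedge\bar\tau+i\partial\bar\partial\varphi\wedge\eta .
\]
Multiply by $\omega$ and integrate. The left side gives zero by Stokes'
theorem. With the norms of forms and the volume form taken from
$\omega$, we obtain
\begin{equation}\label{parts}
\int_X e^\varphi|\tau|^2\,dV\leq\frac1m\int_X\eta\wedge\omega^2
=\frac2m\int_X e^\varphi|\alpha|^2\,dV .
\end{equation}
Now $|\alpha\wedge d\alpha|/|\alpha|^2$ is a positive continuous
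function on $X$, independent of $\alpha$ and of $m$. Let $c>0$ be its
minimum. Then
\[
c|\alpha|^2\leq|\alpha\wedge d\alpha|=|\alpha\wedge\tau|
\leq|\alpha|\,|\tau| ,
\]
so $|\tau|\geq c|\alpha|$. By \eqref{parts} we get $c^2\leq2/m$ for all
$m$, a contradiction.
\end{proof}

\section{Contact Threefolds of Picard Number One}

In this section $\rho(X)=1$. By Proposition \ref{nef}, the bundles
$-K_X$ and $L^*$ are ample.

\begin{lemma}[Buczy\'nski--Peternell]\label{ten}
$h^0(L^*)\geq10$.
\end{lemma}

\begin{proof}
Write $a=c_1(L^*)$ and $c_i=c_i(X)$, so that $c_1=2a$. Kodaira vanishing
gives $h^i(\OO_X)=h^i(L^*)=0$ for $i>0$. Therefore $b_1=0$ and
$b_2=\rho(X)=1$, and
\[
c_3=\chi_{\mathrm{top}}(X)=4-b_3,\qquad
ac_2=\tfrac12c_1c_2=12\chi(\OO_X)=12 .
\]
The bundle $F=\ker\theta$ has rank two, and
$c(X)=(1+a)(1+a+c_2(F))$. Thus $c_2=a^2+c_2(F)$ and $c_3=a\,c_2(F)$,
whence $a^3=ac_2-c_3=8+b_3$. By Riemann--Roch,
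\[
h^0(L^*)=\frac{a^3}{6}+\frac{a^2c_1}{4}+\frac{a(c_1^2+c_2)}{12}+1
=a^3+2=10+b_3 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lie}
A complex Lie algebra $\mathfrak g$ of finite dimension at least ten has
an abelian subalgebra of dimension three.
\end{lemma}

\begin{proof}
Let $\mathfrak b\subset\mathfrak g$ be the preimage of a Borel
subalgebra of $\mathfrak g/\operatorname{rad}\mathfrak g$. It is
solvable, and $\dim\mathfrak b>\frac12\dim\mathfrak g\geq5$. Let
$\mathfrak a$ be a maximal abelian ideal of $\mathfrak b$. Its
centralizer $\mathfrak z$ in $\mathfrak b$ is an ideal containing
$\mathfrak a$. If $\mathfrak z\neq\mathfrak a$, Lie's theorem gives a
$\mathfrak b$-stable line in $\mathfrak z/\mathfrak a$, and the preimage
of this line is a larger abelian ideal. So $\mathfrak z=\mathfrak a$,
and $\mathfrak b/\mathfrak a$ acts faithfully on $\mathfrak a$. By Lie's
theorem it acts by triangular matrices. If $\dim\mathfrak a\leq2$, this
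gives $\dim\mathfrak b\leq2+3=5$, which is false. Hence
$\dim\mathfrak a\geq3$.
\end{proof}

We use the following criterion of Kobayashi and Ochiai \cite{KO}: if a
compact complex $n$-manifold has first Chern class $r\,c_1(H)$ in real
cohomology, with $H$ ample and $r\geq n+1$, then it is isomorphic to
$\CP^n$.

\begin{theorem}\label{rho1}
A projective contact threefold with $\rho(X)=1$ is isomorphic to
$\CP^3$.
\end{theorem}

\begin{proof}
Let $H$ be an ample generator of the group of divisors modulo numerical
equivalence, and write $L^*\equiv kH$. By Lemmas \ref{ten}, \ref{lie}
and \ref{three}, some divisor in $|L^*|$ has at least two components.
Each component is numerically a positive multiple of $H$, so $k\geq2$.
Then $-K_X\equiv2kH$ with $2k\geq4$, and the criterion applies.
\end{proof}

\section{Contact Threefolds of Higher Picard Number}

In this section $\rho(X)\geq2$.

\subsection*{A family of rational curves}

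The following facts hold on every smooth projective threefold.

\begin{enumerate}
\item[(R1)] If $K_X$ is not nef, then $K_X\cdot C<0$ for some rational
curve $C$ \cite[Theorem 1.4]{Mo}.

\item[(R2)] Every rational curve $C\subset X$ belongs to a family
\[
V\xleftarrow{\ p\ }U\xrightarrow{\ e\ }X,\qquad \dim V\geq-K_X\cdot C .
\]
Here $V$ is the normalization of an irreducible locally closed
subvariety of the Chow variety of $X$, the map $p$ is a $\CP^1$-bundle,
and $e$ maps each fiber of $p$ birationally onto the corresponding
curve. If $C$ is not numerically equivalent to a sum of two or more
rational curves, then $V$ and $U$ are projective
\cite[II.1.2, II.2.2, II.2.11--2.15]{Ko}.

\item[(R3)] (Bend-and-break.) If $V$ is projective, only finitely many
curves of the family pass through two given distinct points
\cite[II.5.5]{Ko}.
\end{enumerate}

By Proposition \ref{nef} and (R1), there are rational curves $C$ with
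$K_X\cdot C<0$. Choose one of least degree with respect to a fixed ample
divisor. It is not numerically a sum of two or more rational curves,
since one of the summands would be $K_X$-negative and of smaller degree.
So (R2) gives a projective family containing $C$. We call its curves
\emph{members}. They are all numerically equivalent to $C$.

For a Zariski closed set $Z\subset X$, let
\[
Z^+=e\bigl(p^{-1}(p(e^{-1}Z))\bigr)
\]
be the union of the members that meet $Z$. It is again closed.

\begin{lemma}\label{chain}
For every member $\ell$ we have
$\ell\subset\ell^+\subset\ell^{++}\neq X$.
\end{lemma}

\begin{proof}
The inclusions are clear. Since $\rho(X)\geq2$, it suffices to apply the
following claim to $\ell$ and then to $\ell^+$.

\smallskip
\noindent\emph{Claim: If all curves in $Z$ are numerically proportional
to $C$, then so are all curves in $Z^+$.}
\smallskip

Let $\Gamma\subset Z^+$ be an irreducible curve that is not a member. It
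is the image of an irreducible curve in $U$ lying over a curve
$B\subset p(e^{-1}Z)$. Pull $U$ back to the normalization of $B$. This
gives a geometrically ruled surface $S$ and a map $f:S\to X$, and
$\Gamma$ is the image of a curve in $S$. Every fiber of $S$ meets
$f^{-1}(Z)$, so $f^{-1}(Z)$ contains a curve $\Sigma$ that dominates
$B$. As $S$ has Picard number two, every curve on $S$ is numerically a
rational combination of $\Sigma$ and a fiber. The cycle $f_*\Sigma$ is
zero or supported in $Z$, and a fiber maps onto a member. Hence $\Gamma$
is proportional to $C$.
\end{proof}

\subsection*{The evaluation map}

\begin{lemma}\label{finite}
The members are contact curves with $L\cdot C=-1$, and $e$ is finite and
surjective.
\end{lemma}

\begin{proof}
Let $x\in e(U)$ and $k=\dim e^{-1}(x)$. Since $e$ contracts no fiber of
$p$, the set $p^{-1}(p(e^{-1}(x)))$ has dimension $k+1$. By (R3), the
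restriction of $e$ to this set has finite fibers over
$X\setminus\{x\}$. So $\{x\}^+$ has dimension $k+1$, and Lemma
\ref{chain} gives $k\leq1$. Thus $\dim U\leq4$. On the other hand, (R2)
gives $\dim U\geq2d+1$, where $d=-L\cdot C>0$. Hence $d=1$ and
$\dim U\geq3$. The pull-back of $\theta$ to a fiber of $p$ is a section
of $\Omega^1_{\CP^1}(1)\cong\OO(-1)$, so it is zero. That is, the
members are contact curves.

Suppose that $k=1$ for some $x$. Pull $U$ back to the normalization of a
curve in $e^{-1}(x)$. We get a ruled surface with a section that is
mapped to $x$. Its image in $X$ contains infinitely many members, so it
is a surface $D$. Over a small disc $\Delta$ in the base curve we obtain
a map of generic rank two,
\[
f:\CP^1\times\Delta\longrightarrow D,\qquad f(0,s)=x .
\]
Since $f^*\theta$ vanishes on the curves $\CP^1\times\{s\}$, we can
write $f^*\theta=\sigma\,ds$, where $\sigma$ is a section of $f^*L^*$.
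Trivialize $L$ near $x$ by a generator $\alpha$, and let $t$ be the
affine coordinate on $\CP^1$. Near $t=0$ we have
\[
f^*\alpha=\sigma\,ds,\qquad
f^*d\alpha=\frac{\partial\sigma}{\partial t}\,dt\wedge ds .
\]
Along $t=0$ we have $\partial f/\partial s=0$, so both $\sigma$ and
$\partial\sigma/\partial t$ vanish there. For each $s$, then,
$\sigma(\cdot,s)$ is a section of $\OO_{\CP^1}(1)$ with a double zero.
Hence $f^*\theta=0$, contrary to Lemma \ref{surface}.

Therefore the proper map $e$ is finite. Since $\dim U\geq3$, it is
surjective.
\end{proof}

\begin{lemma}\label{iso}
The map $e$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $e$ is finite and $X$ is normal, it suffices to show that the
degree $\delta$ of $e$ is one.

Let $\ell_v$ denote the member corresponding to $v\in V$. The map
$u\mapsto(\ell_{p(u)},e(u))$ is generically injective on $U$, because
$v\mapsto\ell_v$ is generically injective and $e$ is birational on each
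fiber of $p$. So there is a dense Zariski open set $W\subset X$ each
point of which lies on exactly $\delta$ distinct members.

Suppose that $\delta\geq2$, and take a member $\ell$ that meets $W$.
Each of the infinitely many points of $\ell\cap W$ lies on another
member, and each such member meets $\ell$ in a finite set. Thus $\ell^+$
contains infinitely many members that meet $W$. As $\ell^+\neq X$, one
of its irreducible components is a surface $D$ that meets $W$.

At least two members pass through a general point of $D$. They are
contact curves, so by Lemma \ref{surface} one of them is not contained
in $D$. Hence $D\cdot C>0$, and so \emph{every} member meets $D$. Since
the members cover $X$, we get $X=D^+\subset\ell^{++}$. This contradicts
Lemma \ref{chain}.
\end{proof}

\begin{theorem}\label{rho2}
A projective contact threefold $(X,L)$ with $\rho(X)\geq2$ is isomorphic
to $\bigl(\PP(T_M),\OO_{\PP(T_M)}(-1)\bigr)$, with its standard contact
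structure, for a smooth projective surface $M$.
\end{theorem}

\begin{proof}
Identify $U$ with $X$ by Lemma \ref{iso}, and put $M=V$. Then
$p:X\to M$ is a $\CP^1$-bundle, so $M$ is a smooth projective surface.
The fibers are contact curves, so $\theta$ factors as
\[
T_X\xrightarrow{\ dp\ }p^*T_M\longrightarrow L^* .
\]
The second arrow is surjective. It therefore defines a morphism
$g:X\to\PP(T_M)$ over $M$, which pulls $\OO_{\PP(T_M)}(1)$ back to $L^*$
and the standard contact form back to $\theta$. Since $L^*$ has degree
one on the fibers of $p$, the map $g$ is an isomorphism on each fiber.
Hence $g$ is an isomorphism.
\end{proof}

Proposition \ref{nef} and Theorems \ref{rho1} and \ref{rho2} together
prove the Main Theorem.

\subsection*{Remarks on higher dimensions}

Dimension three is essential at two points. In Lemma \ref{ten} it lets
the Betti numbers bound $h^0(L^*)$ from below. In Lemma \ref{iso} it
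makes the surface $D$ a divisor, so that one member which meets $D$
without lying in it forces all members to meet $D$. For contact
manifolds of higher dimension we refer to \cite{KPSW,De} and to
\cite{OAI,HLW,Fu}.

\end{document}
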